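\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Interlacing and separation of Van Vleck zeros for the Lam\'e operator on an equilateral triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\hrule

\begin{abstract}
\noindent Bourget, McMillen and Vargas proved that Van Vleck zeros of successive orders interlace when the three
finite singular points of the Lam\'e equation are real. They conjectured a complex analog, for orders $3m-1$ and
$3m+2$, when equal charges are placed at the vertices of an equilateral triangle. We prove this conjecture for
every positive charge, as a special case of a theorem that compares \textit{any} two orders $k<l$: on each
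segment from the center to a vertex, any two zeros of order $k$ are separated by a zero of order $l$. In
particular the zeros interlace whenever $l-k\le 3$, and this range is optimal. We also show that separation for
all pairs of orders is false for real singular points.
\vskip 10pt \hrule \vskip 10pt
\end{abstract}

\section{Introduction}

Fix distinct complex numbers $\alpha_1,\alpha_2,\alpha_3$ and positive charges $\rho_1,\rho_2,\rho_3$, and
consider the \textit{generalized Lam\'e equation}
\begin{equation}\label{general}
A(x)\Big(y''+\sum_{j=1}^3\frac{2\rho_j}{x-\alpha_j}\,y'\Big)=\mu(x-\nu)\,y,\qquad A(x)=\prod_{j=1}^3(x-\alpha_j).
\end{equation}
Its polynomial solutions are the \textit{Stieltjes polynomials}. A solution of degree $k\ge1$ can exist only if
$\mu$ equals $\mu_k=k(k-1+2\rho_1+2\rho_2+2\rho_3)$, and the values of $\nu$ for which it does exist are the
\textit{Van Vleck zeros of order $k$}.

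For real $\alpha_j$ there are $k+1$ such zeros, all real, and Bourget, McMillen and Vargas \cite{BMV} proved that
those of orders $k$ and $k+1$ interlace. Bourget and McMillen \cite{BM} obtained similar results for the
Stieltjes polynomials. Br\"and\'en \cite{Br} then extended both to all non-degenerate differential operators that
preserve real-rootedness. These theorems compare equal or successive orders, and they require real singular
points. For complex singular points, later work has concentrated on the limit $k\to\infty$ (see \cite{ST,Sh}).

Here we take $\alpha_1,\alpha_2,\alpha_3$ to be the vertices of an equilateral triangle and all charges equal to
$\rho>0$. After an affine change of variable the vertices are $1,\omega,\bar\omega$, where $\omega=e^{2\pi i/3}$.
With $\gamma=2\rho$, the equation becomes
\begin{equation}\label{lame}
Ty:=(x^3-1)y''+3\gamma x^2y'=\mu_k(x-\nu)y,\qquad \mu_k=k(k-1+3\gamma).
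\end{equation}
Write $k+1=3N_k+r_k$ with $r_k\in\{0,1,2\}$. McMillen, Bourget and Agnew \cite{MBA} found that the nonzero Van
Vleck zeros of order $k$ are $N_k$ positive numbers
\[0<\lambda_1^{(k)}<\lambda_2^{(k)}<\cdots<\lambda_{N_k}^{(k)}<1\]
together with their multiples by $\omega$ and $\bar\omega$. It was conjectured in \cite[\S5]{BMV}, as the complex
counterpart of the main theorem there, that
\begin{equation}\label{conj}
0<\lambda_1^{(3m+2)}<\lambda_1^{(3m-1)}<\lambda_2^{(3m+2)}<\cdots<\lambda_m^{(3m-1)}<\lambda_{m+1}^{(3m+2)}<1 .
\end{equation}
We know of no earlier proof.

We obtain two results. The main one, proved in \S3, is that for \textit{all} $l>k\ge2$ each of the intervals
\[\big(\lambda_1^{(k)},\lambda_2^{(k)}\big),\ \ldots,\ \big(\lambda_{N_k-1}^{(k)},\lambda_{N_k}^{(k)}\big),\
\big(\lambda_{N_k}^{(k)},1\big)\]
contains a Van Vleck zero of order $l$, and that so does $(0,\lambda_1^{(k)})$ when $r_l\le r_k$. This is the
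analog of Stieltjes' separation theorem for orthogonal polynomials \cite[Theorem 3.3.3]{Sz}. It gives interlacing
for any two orders that differ by at most three, and in particular \eqref{conj}. The second result, in \S4, is
that the theorem of \cite{BMV} admits no such extension on the real line: there, arbitrarily many zeros of order
$k$ can lie in an interval free of zeros of order $2k$.

The proof of the main result has two parts. In \S2 we attach to each real $k\ge1$ an entire function with only
positive zeros, whose argument along a ray locates the $\lambda_n^{(k)}$. In \S3 we compare these functions for
two values of $k$ by a maximum principle. The first part adapts ideas from the theory of anharmonic oscillators:
Sibuya's rotated solutions \cite{Si}, the exact quantization conditions of Voros \cite{Vo} (see also \cite{Er}),
and the argument of Dorey, Dunning and Tateo \cite{DDT} for the reality of a spectrum. The monotone structure of
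such quantization conditions was exploited by Avila \cite{Av}.

\section{A phase function locates the Van Vleck zeros}

We begin with two elementary facts. First, if $y(x)$ solves \eqref{lame} with $\omega\nu$ in place of $\nu$, then
$y(\omega x)$ solves \eqref{lame}. Second, the Van Vleck zeros of order $k$ are the eigenvalues of the operator
$x-T/\mu_k$ on polynomials of degree at most $k$, which acts by
\begin{equation}\label{matrix}
x^j\longmapsto\Big(1-\frac{\mu_j}{\mu_k}\Big)x^{j+1}+\frac{j(j-1)}{\mu_k}\,x^{j-2}.
\end{equation}
There are at most $k+1$ eigenvalues, and they are permuted by $\nu\mapsto\omega\nu$. So at most $N_k$ of them are
positive.

Now let $k\ge1$ be \textit{real}, and put $\beta=k-1+3\gamma>0$. The solutions of \eqref{lame} behave at infinity
like $x^k$ or $x^{-\beta}$. The one that decays along the negative axis is
$Q(x,\nu)=(-x)^{-\beta}\sum_{n\ge0}b_nx^{-n}$, where $b_0=1$, $b_{-1}=b_{-2}=0$ and
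\begin{equation}\label{rec}
n(n+k+\beta)\,b_n=-\mu_k\nu\, b_{n-1}+(\beta+n-3)(\beta+n-2)\,b_{n-3}.
\end{equation}
We continue $Q$ from the negative axis to the simply connected domain
$\Omega=\C\setminus\bigcup_j\omega^j[1,\infty)$. Dependence on $k$ is shown only when it is needed.

\begin{lemma}\label{products}
There are numbers $0<s_{1,1}<s_{0,1}<s_{1,2}<s_{0,2}<\cdots$ such that
\[q_0(\nu):=\frac{Q(0,\nu)}{Q(0,0)}=\prod_n\Big(1+\frac{\nu}{s_{0,n}}\Big),\qquad
q_1(\nu):=\frac{Q'(0,\nu)}{Q'(0,0)}=\prod_n\Big(1+\frac{\nu}{s_{1,n}}\Big).\]
These functions are entire of order at most $1/2$ in $\nu$, and analytic in $k$. Moreover, with
$L=\int_0^\infty(1+t^3)^{-1/2}dt$,
\begin{equation}\label{sn}
\mu_ks_{i,n}\sim(\pi n/L)^2\ \ (n\to\infty),\qquad 0<-\partial_k\log s_{i,n}<\partial_k\log\mu_k .
\end{equation}
\end{lemma}

\begin{proof}
Induction in \eqref{rec} gives
$|b_n|\le C^n\prod_{i\le n}(1+|\mu_k\nu|/i^2)\le C^ne^{\pi\sqrt{|\mu_k\nu|}}$, with $C\ge1$ independent of $\nu$
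and locally uniform in $k$. This bounds $Q$ and $Q'$ at $x=-2C$. Solving the equation along $[-2C,0]$ costs a
further factor $O(e^{C'\sqrt{|\nu|}})$. The claims on order and analyticity follow.

With $t=-x$, $w=(1+t^3)^{\gamma-1}$ and $E=-\mu_k\nu$, equation \eqref{lame} reads
\[-\big((1+t^3)^\gamma y'\big)'+\mu_k\,t\,w\,y=E\,w\,y,\qquad 0\le t<\infty .\]
Up to a constant factor, $Q$ is its only solution in $L^2(w\,dt)$. So the zeros of $Q(0,\cdot)$ and $Q'(0,\cdot)$
correspond to the Dirichlet and Neumann eigenvalues. The Liouville transformation turns this problem into a
Schr\"odinger equation on an interval of length $L$, whose potential is bounded apart from a positive inverse
square term at one end. By standard Sturm--Liouville theory (see \cite{Ze}), the zeros are real and simple, the
two spectra interlace beginning with a Neumann eigenvalue, and the $n$th eigenvalue of either kind is asymptotic
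to $(\pi n/L)^2$.

Let $y$ be a real eigenfunction. Integration by parts, and Green's identity for two nearby values of $k$, give
\[E\int wy^2=\int(1+t^3)^\gamma y'^2+\mu_k\int twy^2,\qquad \frac{dE}{d\mu_k}=\frac{\int twy^2}{\int wy^2}.\]
Here the integrals converge and the terms at infinity vanish because $2\beta+1>3\gamma$. Hence $E>0$ and
$0<dE/d\mu_k<E/\mu_k$, which is the second part of \eqref{sn}. The products are given by Hadamard's theorem.
\end{proof}

For $\nu>0$ define
\begin{equation}\label{XY}
X=\frac{q_0(\omega\nu)}{q_0(\nu)},\qquad Y=\omega\,\frac{q_1(\omega\nu)}{q_1(\nu)} .
\end{equation}
Both are nonzero and lie in the open unit disk, since $|1+\omega u|<1+u$ for $u>0$.

\begin{lemma}\label{angles}
For $\nu>0$ the numbers $1-Y/X$ and $1-X/Y$ are nonzero and have arguments in $[-\pi/6,\pi/6]$. For $\nu<0$ the
number $\omega q_1(\omega\nu)/q_0(\omega\nu)$ is not real.
\end{lemma}

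\begin{proof}
Let $f(z)$ be a finite partial product of $q_1(z)/q_0(z)$. The zeros and poles of $f(z)/z$ interlace, so partial
fractions give
\[f(z)=1+\sum_nc_n\frac{z}{z+s_{0,n}},\qquad c_n>0 .\]
If $\nu<0$, every term of $f(\omega\nu)$ has argument in $[-\pi/3,0]$. Passing to the limit proves the second
claim.

If $\nu>0$, then $\omega f(\omega\nu)/f(\nu)$ is a convex combination of $\omega$ and of numbers
$\bar\omega(s+\nu)/(s+\omega\nu)$ with $s>0$. Each of these points $\zeta$ satisfies $|\zeta+1|=1\le|\zeta|$. The
set $\{\zeta:|\zeta+1|\le\min(1,|\zeta|)\}$ is the intersection of a closed disk and a closed half plane, so it
contains the limit $Y/X$. Therefore $1-Y/X$ and $1-X/Y$ both lie in the disk $|z-2|\le1$, on which
$|\arg z|\le\pi/6$.
\end{proof}

The three functions $Q_j(x)=Q(\omega^jx,\omega^j\nu)$, with $j$ taken modulo $3$, solve \eqref{lame} in $\Omega$.
Up to a fixed scaling of the two coordinates, their initial data at $x=0$ are
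\begin{equation}\label{data}
\big(q_0(\omega^j\nu),\ \omega^jq_1(\omega^j\nu)\big).
\end{equation}
Our main tool is the normalized Wronskian of $Q_{-1}$ and $Q_1$,
\[F(\nu)=F_k(\nu)=\frac{\omega\,q_0(\bar\omega\nu)q_1(\omega\nu)-\bar\omega\,q_0(\omega\nu)q_1(\bar\omega\nu)}{i\sqrt3}.\]
It is entire of order at most $1/2$, and $F(0)=1$. For $\nu>0$,
\begin{equation}\label{FXY}
F(\nu)=\frac{2q_0(\nu)q_1(\nu)}{\sqrt3}\,\Im(\bar XY),\qquad
F(\bar\omega\nu)=\frac{q_0(\nu)q_1(\nu)}{\sqrt3}\,e^{i\pi/6}(X-Y)\ne0 .
\end{equation}
The \textit{phase function} $\theta_k(\nu)$, $\nu\ge0$, is the continuous argument of $F_k(\bar\omega\nu)$ with
$\theta_k(0)=0$. It is continuous in $(k,\nu)$, and by \eqref{FXY},
\begin{equation}\label{thetaq}
\theta_k(\nu)=\sum_n\arg\Big(1+\frac{\omega\nu}{s_{0,n}}\Big)+\arg\Big(1-\frac YX\Big)+\frac\pi6 .
\end{equation}
The middle term is bounded. Comparing the sum with an integral and using \eqref{sn}, we get
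\begin{equation}\label{asym}
\theta_k(\nu)\sim C_0\sqrt{\mu_k\nu}\quad(\nu\to\infty),\qquad\text{with $C_0>0$ independent of $k$.}
\end{equation}

We also need to know how $Q_{\pm1}$ behave at $x=1$. Let $y_1$ be the solution that is holomorphic there with
$y_1(1)=1$; it exists because $\gamma>0$. Let $Z$ be the solution on $(1,\infty)$ with $Z\sim x^{-\beta}$. Its
Wronskian with $y_1$ is $W(y_1,Z)=c\,(x^3-1)^{-\gamma}$, where $c=c(k,\nu)$. Comparing leading terms at infinity
shows that $Q_{\pm1}$ is $e^{\pm i\pi\beta/3}$ times the continuation of $Z$ that passes above, respectively
below, the point $1$. Since $\beta/3-\gamma=(k-1)/3$, for every $\nu\in\C$ we have
\begin{equation}\label{wronski}
W(y_1,Q_{\pm1})=c\,e^{\pm i\pi(k-1)/3}(1-x^3)^{-\gamma},\qquad 0<x<1 .
\end{equation}

\begin{lemma}\label{bethe}
The function $F_k$ has infinitely many zeros, and they are all positive. List them with multiplicity as
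$\tau_1^{(k)}\le\tau_2^{(k)}\le\cdots$. Then
\begin{equation}\label{quant}
\theta_k\big(\tau_n^{(k)}\big)=\frac{\pi k}{3}+\delta_n,
\end{equation}
where $\delta_n$ does not depend on $k$, and $\delta_1>-\pi/6$.
\end{lemma}

\begin{proof}
If $F(\tau)=0$, then $Q_1=\chi Q_{-1}$ at $\nu=\tau$, for some constant $\chi$. If $c\ne0$, then \eqref{wronski}
gives $\chi=e^{2\pi i(k-1)/3}$. If $c=0$, then $Z$ is a multiple of $y_1$, its two continuations agree, and
$\chi=e^{2\pi i\beta/3}$. Thus
\begin{equation}\label{chi}
q_0(\omega\tau)=\chi\,q_0(\bar\omega\tau),\qquad \chi\,e^{-2\pi i(k-1)/3}\in\{1,e^{2\pi i\gamma}\}.
\end{equation}
Now we argue as in \cite{DDT}. For $s>0$ we have $|s+\omega\tau|^2-|s+\bar\omega\tau|^2=-2\sqrt3\,s\Im\tau$. So
the products $q_0(\omega\tau)$ and $q_0(\bar\omega\tau)$ can have equal moduli only if $\tau$ is real. The second
claim of Lemma~\ref{angles} excludes $\tau<0$.

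Hence $F(\nu)=\prod_n(1-\nu/\tau_n)$ with all $\tau_n>0$, and
\begin{equation}\label{thetaG}
\theta_k(\nu)=\sum_nG\big(\nu/\tau^{(k)}_n\big),\qquad G(u)=\arg(1-\bar\omega u),\quad
G'(u)=\frac{\sqrt3}{2(1+u+u^2)} .
\end{equation}
As $G$ is bounded and $\theta_k$ is not, there are infinitely many zeros.

At a zero, $Y/X$ is real by \eqref{FXY}, so the middle term of \eqref{thetaq} vanishes. By \eqref{chi}, the number
$\theta_k(\tau_n^{(k)})-\pi k/3$ then belongs to the discrete set $-\pi/6+\pi\Z+\{0,\pi\gamma\}$. It is continuous
in $k$ by Hurwitz's theorem, and so it is constant. Taking $k=1$ gives $\pi/3+\delta_1>G(1)=\pi/6$.
\end{proof}

By \eqref{thetaG}, $\theta_k$ is strictly increasing and concave. Put
\[R_k(\nu)=\frac{F_k(\nu)}{|F_k(\bar\omega\nu)|}=\prod_n\frac{1-u_n}{\sqrt{1+u_n+u_n^2}},\qquad u_n=\nu/\tau_n^{(k)}.\]
For $0\le u<1$ the logarithmic derivative of a factor is $-\sqrt3\,\frac{1+u}{1-u}\,G'(u)\le-\sqrt3\,G'(u)$.
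Therefore
\begin{equation}\label{Rbound}
0\le R_k(\nu)\le e^{-\sqrt3\,\theta_k(\nu)},\qquad 0\le\nu\le\tau_1^{(k)} .
\end{equation}

Finally, for $r\in\{0,1,2\}$ and $\nu>0$ let
\[H_r(k,\nu)=\Im\big[\,\overline{(X-\eta)}\,(Y-\eta)\big],\qquad\eta=\omega^{-r-1}.\]
This vanishes exactly when $X$, $Y$ and $\eta$ are collinear. Expanding it as
$\Im(\bar XY)+\Im(\bar\eta(X-Y))$ and using \eqref{FXY}, we find
\begin{equation}\label{HR}
\frac{2q_0(\nu)q_1(\nu)}{\sqrt3\,|F(\bar\omega\nu)|}\,H_r(k,\nu)=R_k(\nu)+2\cos\Big(\theta_k(\nu)+\frac{2\pi r}{3}\Big).
\end{equation}

We now return to integer orders. For $k\ge2$ and $1\le n\le N_k$ put
\[\vartheta_n^{(k)}=\pi\Big(n-\frac12+\frac{r_k}{3}\Big).\]
Any two of these numbers differ by a multiple of $\pi/3$. By Lemma~\ref{bethe},
\begin{equation}\label{range}
\frac\pi2\le\vartheta_n^{(k)}\le\frac{\pi k}{3}-\frac\pi6<\theta_\kappa\big(\tau_1^{(\kappa)}\big)
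\qquad\text{for all real }\kappa\ge k .
\end{equation}

\begin{lemma}\label{locate}
For each integer $k\ge2$ there are exactly $N_k$ positive Van Vleck zeros of order $k$. They lie in
$(0,\tau_1^{(k)})$, they are zeros of $H_{r_k}(k,\cdot)$, and
\begin{equation}\label{error}
\big|\theta_k\big(\lambda_n^{(k)}\big)-\vartheta_n^{(k)}\big|\le\tfrac23\,e^{-\sqrt3\,\vartheta_n^{(k)}}<0.045 .
\end{equation}
Conversely, every zero of $H_{r_k}(k,\cdot)$ in $(0,\tau_1^{(k)})$ is a Van Vleck zero of order $k$.
\end{lemma}

\begin{proof}
We prove the converse first. Let $r=r_k$, so that $\eta=\omega^{1-k}=\pm e^{i\pi(k-1)/3}$, and put
$U_j=\eta^{-j}Q_j$. By \eqref{wronski}, $U_1-U_{-1}$ is a multiple of $y_1$. Replacing $(x,\nu)$ by
$(\omega^jx,\omega^j\nu)$, we see that $U_{j+1}-U_{j-1}$ is holomorphic at $\omega^{-j}$ for each $j$.

Suppose that $0<\nu<\tau_1$ and $H_r(k,\nu)=0$. Divide the two coordinates in \eqref{data} by $q_0(\nu)$ and
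$q_1(\nu)$. The initial data of $U_1-U_0$ become $\bar\eta\,(X-\eta,Y-\eta)$, and those of $U_{-1}-U_0$ become the
complex conjugate vector. These vectors are nonzero because $|X|<1$, and proportional because $H_r=0$. Their
difference is also nonzero, because $F(\nu)\ne0$. So the three functions $U_{j+1}-U_{j-1}$ are nonzero multiples
of a single solution, which is holomorphic at all three singular points. That solution is entire. Since infinity
is a regular singular point it is a polynomial, necessarily of degree $k$.

Now let $1\le n\le N_k$, write $\vartheta=\vartheta_n^{(k)}$, and consider the equation
\begin{equation}\label{phaseeq}
\theta_k(\nu)+(-1)^{n+r}\arcsin\big(R_k(\nu)/2\big)=\vartheta .
\end{equation}
Its left side is at most $\pi/6$ at $\nu=0$ and equals $\theta_k(\tau_1)$ at $\nu=\tau_1$. By \eqref{range} it has
a solution in $(0,\tau_1)$. Since
\begin{equation}\label{cos}
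\cos(\theta+2\pi r/3)=(-1)^{n+r}\sin(\theta-\vartheta),
\end{equation}
this solution is a zero of \eqref{HR}, and hence a Van Vleck zero. It satisfies $|\theta_k(\nu)-\vartheta|<\pi/6$,
so the $N_k$ zeros obtained in this way are distinct and increase with $n$. They are therefore all the positive
ones.

By \eqref{phaseeq} and \eqref{Rbound}, $|\theta_k(\nu)-\vartheta|\le\frac\pi6e^{-\sqrt3\,\theta_k(\nu)}$. As
$\theta_k(\nu)>\pi/3$, this is less than $0.1$. Substituting $\theta_k(\nu)>\vartheta-0.1$ in the same bound gives
\eqref{error}, because $\frac\pi6e^{0.1\sqrt3}<\frac23$ and $\frac23e^{-\sqrt3\pi/2}<0.045$.
\end{proof}

\section{Van Vleck zeros are separated by those of every higher order}

Throughout this section $l>k\ge2$ are integers. The first lemma compares the largest zeros of the two orders, and
the second compares zeros of equal phase. The remaining two show that once $\theta_l$ is ahead of $\theta_k$, its
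lead grows by a definite factor from one Van Vleck zero to the next.

\begin{lemma}\label{top}
$\lambda_{N_k}^{(k)}<\lambda_{N_l}^{(l)}<1$.
\end{lemma}

\begin{proof}
The matrix \eqref{matrix} is nonnegative and irreducible. By the Perron--Frobenius theorem,
$\nu=\lambda_{N_k}^{(k)}$ and $\tilde\nu=\lambda_{N_l}^{(l)}$ have Stieltjes polynomials $S$ and $\tilde S$ with
positive coefficients. Setting $x=1$ in the equation gives $3\gamma\tilde S'(1)=\mu_l(1-\tilde\nu)\tilde S(1)$, so
$\tilde\nu<1$.

For a polynomial $f$, let $f_0$ be the sum of its terms with exponent divisible by $3$, and put
$\mathcal L(f)=\int_0^1(1-x^3)^{\gamma-1}f_0(x)\,dx$. Then $\mathcal L\big((x^3-1)f'+3\gamma x^2f\big)=0$. Indeed,
for $f=x^j$ the integrand vanishes unless $j\equiv1\pmod3$, and in that case it is the derivative of
$-(1-x^3)^\gamma x^j$. Taking $f=S'\tilde S$ and $f=S\tilde S'$, we obtain
\[\mu_k\,\mathcal L\big((x-\nu)S\tilde S\big)=\mathcal L\big((1-x^3)S'\tilde S'\big)
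=\mu_l\,\mathcal L\big((x-\tilde\nu)S\tilde S\big).\]
The middle term $I=\int_0^1(1-x^3)^\gamma(S'\tilde S')_0\,dx$ is positive, and so is $\mathcal L(S\tilde S)$. Thus
$(\tilde\nu-\nu)\mathcal L(S\tilde S)=I\,(1/\mu_k-1/\mu_l)>0$.
\end{proof}

\begin{lemma}\label{bottom}
If $\vartheta_i^{(l)}\le\vartheta_n^{(k)}$, then $\lambda_i^{(l)}<\lambda_n^{(k)}$.
\end{lemma}

\begin{proof}
Fix $r=r_k$ and $\vartheta=\vartheta_n^{(k)}$, and consider $H=H_r(\kappa,\nu)$ for real $\kappa\ge k$ and
$\nu>0$. We claim that at every zero of $H$, the two partial derivatives are nonzero and have the same sign.

Let a dot denote either derivative. With $u_m=\nu/s_{0,m}$ we have $0<\dot u_m\le Cu_m$ locally uniformly, by
\eqref{sn}. Hence
\[\frac{\dot X}{X}=\sum_m\frac{(\omega-1)\,\dot u_m}{(1+u_m)(1+\omega u_m)} .\]
Every term has argument in $(\pi/6,5\pi/6)$, and so does the sum. The same holds for $\dot Y/Y$. By
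Lemma~\ref{angles}, both $\dot X/(X-Y)$ and $\dot Y/(Y-X)$ lie in the open upper half plane. At a zero of $H$ we
can write $\eta=(1-a)X+aY$ with $a$ real, and $a\notin[0,1]$ because $|X|,|Y|<|\eta|$. Then $X-\eta=a(X-Y)$ and
$Y-\eta=(a-1)(X-Y)$, so
\[\dot H=-|X-Y|^2\Big[(a-1)\Im\frac{\dot X}{X-Y}+a\Im\frac{\dot Y}{Y-X}\Big].\]
This has the sign of $-a$ for both derivatives, which proves the claim.

The zero of $H$ at $(k,\lambda_n^{(k)})$ therefore continues as a strictly decreasing function $\nu(\kappa)$.
Initially
\begin{equation}\label{window}
0<\nu(\kappa)<\tau_1^{(\kappa)},\qquad|\theta_\kappa(\nu(\kappa))-\vartheta|<\pi/6 ,
\end{equation}
and as long as this holds, \eqref{HR} and \eqref{cos} give $R_\kappa=2|\sin(\theta_\kappa-\vartheta)|$ on the
curve. The curve cannot reach the boundary of the region \eqref{window} at a finite $\kappa$. Indeed, $\nu=0$ is
excluded by $\theta_\kappa\ge\pi/3$. Next, $|\theta_\kappa-\vartheta|=\pi/6$ would give $R_\kappa=1$, contrary to
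\eqref{Rbound}. Lastly, $\nu=\tau_1^{(\kappa)}$ would give $R_\kappa=0$ and
$\theta_\kappa(\tau_1^{(\kappa)})=\vartheta$, contrary to \eqref{range}. So the curve extends to $\kappa=l$, where
\eqref{window} still holds and $\nu(l)<\lambda_n^{(k)}$.

If $\vartheta_i^{(l)}=\vartheta$, then $r_l=r$, and $\nu(l)=\lambda_i^{(l)}$ by Lemma~\ref{locate}. Otherwise
$\vartheta_i^{(l)}\le\vartheta-\pi/3$. Then $\theta_l(\lambda_i^{(l)})<\vartheta-\pi/6<\theta_l(\nu(l))$, and so
$\lambda_i^{(l)}<\nu(l)$.
\end{proof}

For the next two lemmas write $\tau_n=\tau_n^{(k)}$ and $\tilde\tau_n=\tau_n^{(l)}$, and let
\[g(u)=uG'(u)=\frac{\sqrt3}{2}\cdot\frac{u}{1+u+u^2}.\]
This function increases on $(0,1]$ and decreases on $[1,\infty)$. The comparison in the following proof is the one
familiar from stochastically monotone Markov chains.

\begin{lemma}\label{ratio}
The sequence $d_n=\log(\tilde\tau_n/\tau_n)$ is nonincreasing and has a negative limit.
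\end{lemma}

\begin{proof}
By \eqref{quant}, $\theta_l(\tilde\tau_n)-\theta_k(\tau_n)=\pi(l-k)/3$. Together with \eqref{asym}, this shows that
$d_n\to d_\infty=\log(\mu_k/\mu_l)<0$. By \eqref{thetaG}, the same identity can be written
\begin{equation}\label{poisson}
\sum_mg_{nm}(d_n-d_m)=\frac{\pi(l-k)}{3},\qquad
g_{nm}=\int_0^1g\Big(\frac{\tau_n^{1-t}\,\tilde\tau_n^{\,t}}{\tau_m^{1-t}\,\tilde\tau_m^{\,t}}\Big)dt>0 .
\end{equation}
The series converges absolutely, since $\sum1/\tau_m<\infty$ and $(d_m)$ is bounded. For each $t$, the numbers
$\tau_n^{1-t}\tilde\tau_n^{\,t}$ are nondecreasing in $n$. So for $n<p$,
\begin{equation}\label{unimodal}
g_{nm}\ge g_{pm}\quad(m\le n),\qquad g_{nm}\le g_{pm}\quad(m\ge p).
\end{equation}

The right side of \eqref{poisson} is positive, so $(d_n)$ does not attain a minimum. Thus $d_n>d_\infty$ for all
$n$. Suppose that $\sup_{n<p}(d_p-d_n)>0$. Since $d_p-d_n<d_p-d_\infty\to0$, the supremum is attained at some pair
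$n<p$. By maximality, $d_m\ge d_n$ for $m\le p$, and $d_m\le d_p$ for $m\ge n$. Using \eqref{unimodal}, we get
\begin{align*}
g_{nm}(d_n-d_m)&\le g_{pm}(d_n-d_m)<g_{pm}(d_p-d_m) &&(m\le n),\\
g_{nm}(d_n-d_m)&\le0\le g_{pm}(d_p-d_m) &&(n<m<p),\\
g_{nm}(d_n-d_m)&<g_{nm}(d_p-d_m)\le g_{pm}(d_p-d_m) &&(m\ge p).
\end{align*}
So the left side of \eqref{poisson} is strictly smaller at $n$ than at $p$, which is impossible.
\end{proof}

\begin{lemma}\label{growth}
Let $\Delta=\theta_l-\theta_k$. If $0<a<b\le\tilde\tau_1$ and $\Delta(a)\ge0$, then
\[\Delta(b)-\Delta(a)\ge\frac{(b-a)^2}{3ab}\,\Delta(a).\]
\end{lemma}

\begin{proof}
By \eqref{thetaG},
\[\Delta(\nu)=\sum_m\int_{\tilde\tau_m}^{\tau_m}g(\nu/x)\,\frac{dx}{x}.\]
Let $p$ be the first index with $d_p\le0$, and put $x_*=\tilde\tau_p$. By Lemma~\ref{ratio},
$\tau_m<\tilde\tau_m\le x_*$ for $m<p$, and $x_*\le\tilde\tau_m\le\tau_m$ for $m\ge p$. The function
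\[h(x)=\frac{g(b/x)}{g(a/x)}=\frac ba\cdot\frac{x^2+ax+a^2}{x^2+bx+b^2}\]
increases on $(0,\infty)$, because $(2x+a)/(x^2+ax+a^2)$ is a decreasing function of $a$. Hence
$g(b/x)-h(x_*)g(a/x)$ has the sign of $x-x_*$, and its integral against $dx/x$ from $\tilde\tau_m$ to $\tau_m$ is
nonnegative for every $m$. Summing over $m$ gives $\Delta(b)\ge h(x_*)\Delta(a)$. Since $x_*\ge b$, we have
$h(x_*)\ge h(b)=1+(b-a)^2/(3ab)$.
\end{proof}

These lemmas combine to give the main result.

\begin{theo}\label{main}
Let $\rho>0$, and let $l>k\ge2$ be any integers. Each of the intervals
\[\big(\lambda_n^{(k)},\lambda_{n+1}^{(k)}\big),\quad1\le n<N_k,\qquad\text{and}\qquad\big(\lambda_{N_k}^{(k)},1\big)\]
contains a Van Vleck zero of order $l$ of \eqref{lame}. If $r_l\le r_k$, and in particular if $l\equiv k\pmod3$,
then so does $(0,\lambda_1^{(k)})$.
\end{theo}

\begin{proof}
The interval $(\lambda_{N_k}^{(k)},1)$ is covered by Lemma~\ref{top}, and $(0,\lambda_1^{(k)})$ by
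Lemma~\ref{bottom} with $i=n=1$.

Suppose that no zero of order $l$ lies strictly between $a=\lambda_n^{(k)}$ and $b=\lambda_{n+1}^{(k)}$. Put
$\vartheta=\vartheta_n^{(k)}\ge\pi/2$ and $\varepsilon=\frac23e^{-\sqrt3\,\vartheta}<0.045$. By Lemma~\ref{top}
there is a smallest $i$ with $\lambda_i^{(l)}\ge b$. In particular $b<\tilde\tau_1$. By Lemma~\ref{bottom},
\[\vartheta_i^{(l)}=\vartheta+\pi+D\qquad\text{with }D\ge\pi/3 .\]
Since $\vartheta_1^{(l)}\le7\pi/6$, we have $i\ge2$, and by assumption $\lambda_{i-1}^{(l)}\le a$. Apply
\eqref{error} to the four zeros $\lambda_{i-1}^{(l)}\le a<b\le\lambda_i^{(l)}$. Each error is at most
$\varepsilon$, and $\theta_l$ is increasing, so
\begin{equation}\label{squeeze}
\Delta(a)\ge D-2\varepsilon>0.95,\qquad\Delta(b)\le D+2\varepsilon .
\end{equation}

Since $\theta_k$ is concave and vanishes at $0$,
\[\frac ba\ge\frac{\theta_k(b)}{\theta_k(a)}\ge\frac{\vartheta+\pi-\varepsilon}{\vartheta+\varepsilon}.\]
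The quantity $(b-a)^2/(ab)$ increases with $b/a$, and therefore
\[\frac{(b-a)^2}{3ab}\ge\frac{(\pi-2\varepsilon)^2}{3(\vartheta+\varepsilon)(\vartheta+\pi-\varepsilon)}
\ge\frac{3}{(\vartheta+\pi/2)^2}\ge\frac{3}{4\vartheta^2}.\]
Lemma~\ref{growth} and \eqref{squeeze} now give $4\varepsilon\ge0.95\cdot3/(4\vartheta^2)$, whence
$\vartheta^2e^{-\sqrt3\,\vartheta}>0.26$. But this function decreases for $\vartheta\ge\pi/2$, and its value at
$\pi/2$ is less than $0.17$. This contradiction completes the proof.
\end{proof}

\begin{coro}\label{interlace}
Let $k\ge2$ and $1\le l-k\le3$. The positive Van Vleck zeros of orders $k$ and $l$ strictly interlace, and the
largest of them has order $l$. In particular, conjecture \eqref{conj} holds for all $m\ge1$ and all $\rho>0$.
\end{coro}

\begin{proof}
Here $N_l$ equals $N_k$ or $N_k+1$, and in the second case $r_l=r_k+(l-k)-3\le r_k$. In either case
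Theorem~\ref{main} supplies $N_l$ disjoint open intervals, each containing a positive zero of order $l$. Each
therefore contains exactly one, and there are no others.
\end{proof}

\section{The failure of separation on the real line}

One might expect Theorem~\ref{main} to have a counterpart for real $\alpha_j$, extending the theorem of
\cite{BMV} from successive orders to all pairs of orders. We show that it does not.

We use the following form of a theorem of Kuijlaars and Van Assche \cite[Theorem 1.4]{KV}. Let $t$ be a positive
integer, and let $a\ge0$ and $b$ be continuous on $[0,t]$. Suppose that $J_n$ is a real symmetric tridiagonal
matrix of size $tn+1$, whose $j$th diagonal entry is $b(j/n)+o(1)$ and whose $j$th off-diagonal entry is positive
and equal to $a(j/n)+o(1)$, uniformly in $j$. Then the eigenvalue counting measure of $J_n$, divided by $n$,
converges weakly to the image of the measure $ds\,d\phi/\pi$ on $[0,t]\times[0,\pi]$ under the map
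$b(s)-2a(s)\cos\phi$.

\begin{theo}\label{real}
Let $(\alpha_1,\alpha_2,\alpha_3)=(-1,0,1)$. For every $M$ there are positive charges, an order $k$, and an open
interval that contains at least $M$ Van Vleck zeros of order $k$ of \eqref{general} and none of order $2k$.
\end{theo}

\begin{proof}
Let $c=2+2\sqrt2$, and take $2\rho_1=cn$ and $2\rho_2=2\rho_3=1$, so that $\mu_j=j(j+cn+1)$. As in
\eqref{matrix}, the Van Vleck zeros of order $k$ are the eigenvalues of
\[x^j\longmapsto\Big(1-\frac{\mu_j}{\mu_k}\Big)x^{j+1}+\frac{j(cn-1)}{\mu_k}\,x^j+\frac{j^2}{\mu_k}\,x^{j-1},
\qquad0\le j\le k .\]
This matrix is similar to a symmetric one with the same diagonal and with off-diagonal entries
$(j+1)\sqrt{\mu_k-\mu_j}/\mu_k$. Put $m(s)=s(s+c)$. For the orders $tn$, $t=1,2$, the limit measure $\sigma_t$ is
thus the image of $ds\,d\phi/\pi$ under
\[\frac{s}{m(t)}\,h_t(s,\phi),\qquad h_t(s,\phi)=c-2\sqrt{m(t)-m(s)}\,\cos\phi .\]
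We compare the masses that $\sigma_1$ and $\sigma_2$ give to a small neighborhood of $0$.

Our choice of $c$ makes $4m(1)=c^2$, so $|h_1|\le C(s+\phi^2)$. Considering $s$ and $\phi^2$ smaller than a fixed
multiple of $\sqrt\delta$, we get $\sigma_1((-\delta,\delta))\ge C'\delta^{3/4}$ for small $\delta$, with $C'>0$.

For $t=2$ and $s\le1$ we have $4(m(2)-m(s))\ge c^2+8$. So the set of $\phi$ with $|h_2|\le y$ has length $O(y)$,
uniformly in $s$. This range of $s$ contributes
$O\big(\int_0^1\min(1,\delta/s)\,ds\big)=O(\delta\log\frac1\delta)$ to $\sigma_2([-\delta,\delta])$. For
$1\le s\le2$, only points with $h_2=O(\delta)$ contribute. At these points $\cos\phi$ is bounded below by a
positive constant, and for such $\phi$ so is $\partial_sh_2$. This range contributes $O(\delta)$.

Hence $\sigma_1((-\delta,\delta))>(M+1)\,\sigma_2([-\delta,\delta])$ for some $\delta>0$. Let $Z_t$ be the number
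of zeros of order $tn$ in $(-\delta,\delta)$. For large $n$ we then have $Z_1>(M+1)(Z_2+1)$. The zeros of order
$2n$ cut $(-\delta,\delta)$ into $Z_2+1$ open intervals, and one of these must contain at least $M$ zeros of
order $n$.
\end{proof}

\section{Remarks and two questions}

The range $l-k\le3$ in Corollary~\ref{interlace} cannot be enlarged. If $l-k\ge4$ and $r_k=2$, then
$N_l\ge N_k+2$, so the zeros cannot alternate. The condition $\rho>0$ is also needed. At $\rho=0$ the
coefficients on the right of \eqref{matrix} add up to $1$, so $\nu=1$ is a Van Vleck zero of every order $k\ge2$.

Theorem~\ref{main} applies to the classical Lam\'e equation $y''=(n(n+1)\wp+B)y$ on the equianharmonic lattice,
where $\wp'^2=4\wp^3-4$. For $n=2k$, the substitution $x=\wp$ turns it into \eqref{lame} with $\gamma=1/2$ and
$\nu=-B/(n(n+1))$. So the theorem compares, for any two even $n\ge4$, the normalized eigenvalues whose
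eigenfunctions are polynomials in $\wp$.

The example in Theorem~\ref{real} uses a charge that grows with the order, and two orders that are far apart. We
have not settled whether separation holds on the real line for the orders $k$ and $k+2$ with arbitrary positive
charges, nor whether it holds there for all pairs of orders in the classical case $2\rho_j=1/2$.

\end{document}
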